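\documentclass[aps,twocolumn,prl,amsmath,amssymb,amsfonts]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}
\usepackage{physics}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On-demand single photons from a disordered Rydberg ensemble\\ with an error exponentially small in optical depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blockaded atomic clouds emit pure and indistinguishable single photons, but random atomic positions scatter part of the light out of the collected mode. In existing schemes this loss falls only as the inverse of the optical depth (OD). Here we show theoretically that the scaling can be made exponential without measuring the positions or addressing individual atoms. A fixed sequence of uniform laser pulses and linear field gradients uses the blockade to cancel the coherent dipole-dipole interaction, after which radiative damping selects the optimal spin wave. For every arrangement of atoms, the limiting error is within a factor $9/8$ of the smallest error possible with known positions. For a dilute random cloud, the mean error for emission into one fixed spatial and temporal mode is at most $\frac{27}{16}(4/11)^{\lfloor\OD/22\rfloor}$, with $g^{(2)}=0$. The results assume stationary atoms and ideal pulses. Exponential accuracy takes a polynomial number of pulses, which is nevertheless beyond present experiments.
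\end{abstract}

\maketitle

\section*{Introduction}

Photonic quantum protocols need many photons in identical modes, so their success probability depends steeply on the efficiency of the source. Rydberg ensembles are attractive sources because the blockade admits a single collective excitation, which can be read out as a directed photon \cite{lukin2001,saffman2002,dudin2012}. Ornelas-Huerta \emph{et al.}\ \cite{ornelas2020} obtained $g^{(2)}=2.0(1.5)\times10^{-4}$ and an indistinguishability of 0.982(7) in this way. Their generation probability was 0.40(4) at $\OD\approx13$, and the largest loss in their model was retrieval, with a calculated efficiency of 0.63(2). Later work reached a generation efficiency of 60\% in a cavity \cite{magro2023} and proposed improved writing pulses \cite{aggarwal2026}.

In free space, the retrieval loss of a cloud decreases slowly with its size. The optimal spin wave of the Maxwell-Bloch theory has an error $\approx5.8/\OD$ \cite{gorshkov2007}, and a random ensemble driven with mode-matched couplings loses a fraction $4/(\OD+4)$ \cite{grankin2018}. Better scalings are known for ordered atoms. The error is $\sim(\log N)^2/N^2$ for a planar array of $N$ atoms \cite{manzoni2018}, and is exponentially small for a chain next to a nanofiber \cite{asenjo2017}. Ordered antennas have also been proposed as Rydberg sources \cite{grankin2018,zhang2026}. The spin wave can be optimized for any configuration whose positions are known \cite{manzoni2018}. In a cloud, however, they are unknown and differ in every shot. To our knowledge, no scheme has improved on the $1/\OD$ scaling in that situation.

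We give such a scheme, and prove two statements about it. First, one pulse sequence, chosen without knowledge of the positions, approaches the optimal efficiency of every configuration. Second, the resulting error in a random cloud is exponentially small in OD. The work is theoretical, and we report no measurements or simulations.

Several ingredients have precedents. Feeding an ensemble from a single source excitation was proposed in Refs.~\cite{grankin2018,petrosyan2018}. Hopping induced by Rydberg interactions \cite{yang2019}, hopping programmed with a field gradient \cite{periwal2021}, and momentum kicks of optical spin waves \cite{he2020} have all been studied. Our analysis of the cloud combines the Huygens construction of active noise control \cite{nelson1992} with repeated correction by fresh random samples, as in the golfing scheme of Gross \cite{gross2011}. The new step is to use the blockade to remove the photon-mediated exchange interaction, so that the cloud compensates its own disorder.

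\section*{Model and Procedure}

We consider $N$ atoms at fixed positions $\bx_j$ in a ball of radius $R$, no two closer than $d$. Each has a ground state $\ket{g}$, an excited state $\ket{e}$, and two Rydberg states $\ket{r}$ and $\ket{s}$. The $g$--$e$ transition is closed and has a circular dipole $\bd$, as in Ref.~\cite{ornelas2020}. Its decay rate and wave number $k$ are set to one, and we take $d\le1\le R$. We assume perfect blockade, stable Rydberg states and instantaneous pulses. The atomic states are then the collective ground state $\ket{G}$, the states $\ket{e_j}$ and $\ket{r_j}$ with atom $j$ excited, and the symmetric single excitation $\ket{s}$.

An atom at $\bx$ radiates in the direction $\bn$ with amplitude
\begin{equation}
\Phi_{\bx}(\bn)=\sqrt{\tfrac{3}{8\pi}}\,[\bd-(\bd\cdot\bn)\bn]\,e^{-i\bn\cdot\bx}.
\label{eq:far}
\end{equation}
This is a unit vector in the space of square-integrable far fields. For amplitudes $p_j$ on the states $\ket{e_j}$ we write $\Phi p=\sum_jp_j\Phi_{\bx_j}$. In the Born-Markov approximation \cite{lehmberg1970,manzoni2018}, the amplitudes and the emitted field $b(t)$ obey
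\begin{equation}
\dot p=-\left(\tfrac12\Phi^\dagger\Phi+iJ\right)p,\qquad b=\Phi p,
\label{eq:dip}
\end{equation}
where $J_{ij}=J(\bx_i-\bx_j)$ is the dipole-dipole exchange and $J_{jj}=0$. These equations include all multiple scattering.

The target photon has a normalized far field $f$ and the envelope $a(t)=\sqrt{\kappa}\,e^{-\kappa t/2}$, with $\kappa\le1$. The mode function at the atoms is $u(\bx)=\langle\Phi_{\bx},f\rangle$, and we also write $u=\Phi^\dagger f$ for the vector of its values $u(\bx_j)$.

The controls are plane-wave pulses on $g$--$r$, $g$--$s$ and $r$--$e$, and pulses of a linear gradient that shifts $\ket{r}$. Placing a $g$--$r$ pulse between two opposite gradient pulses gives it any wave vector $\bq$. Under blockade it couples $\ket{G}$ only to $\ket{\bq}=\sum_je^{i\bq\cdot\bx_j}\ket{r_j}$. Three laser pulses then produce either of the gates
\begin{equation}
\begin{split}
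&\exp\left[i\theta\left(\dyad{\bq}-N\dyad{G}\right)\right],\\
&\exp\left[\alpha\dyad{\bq}{s}-\alpha^*\dyad{s}{\bq}\right],
\end{split}
\label{eq:gates}
\end{equation}
exactly (see the Supplemental Material for this and all other derivations). The first gate moves the excitation between atoms, which uniform pulses cannot do without the blockade.

The operator $\dyad{\bq}$ has matrix elements $e^{i\bq\cdot(\bx_i-\bx_j)}$, wherever the atoms happen to be. Expanding the known functions $J(\bx)$ and $u(\bx)$ in Fourier series therefore gives
\begin{equation}
J=\sum_{\bq}J_{\bq}\dyad{\bq},\qquad \ket{u}=\sum_{\bq}u_{\bq}\ket{\bq},
\label{eq:fourier}
\end{equation}
with coefficients that do not depend on the positions.

The sequence starts with a $\pi$ pulse that prepares $\ket{s}$, and then repeats the following cycle. We transfer $r\to e$, let the atoms radiate for a short window $\tau$, and transfer back. We then apply the gates (\ref{eq:gates}) with $\theta=\tau J_{\bq}$ and $\alpha=\tau\sqrt{\kappa}\,u_{\bq}/2$, for all $|\bq|\le q_{\max}$. The time $t$ counts only the windows and ends at $T\ge1$. The sequence depends on the sample only through $N$ and the bounds $R$ and $d$. A variant given in the Supplement needs only an upper bound on $N$.

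The first set of gates undoes the exchange accumulated in the window, and the second feeds the ensemble from the amplitude $c$ of $\ket{s}$. Up to an error $\xi$ that vanishes for small $\tau$ and large $q_{\max}$, the evolution is
\begin{equation}
\dot c=-\tfrac{\sqrt\kappa}{2}\,u^\dagger p,\qquad
\dot p=-\tfrac12\Phi^\dagger\left(\Phi p-\sqrt\kappa\,c\,f\right).
\label{eq:eff}
\end{equation}
The second equation is gradient descent on $\|\Phi p-\sqrt\kappa\,c f\|^2$. Once $J$ is removed, radiative damping thus drives the dipoles toward the least-squares fit of the target field.

\section*{Single-photon source purity and indistinguishability}

Both gates leave $\ket{G}$ unchanged up to a phase. After a photon has been emitted, the level $\ket{r}$ is therefore empty at every later transfer. No second photon can follow, and $g^{(2)}=0$ for any choice of $\tau$ and $q_{\max}$.

Following Ref.~\cite{ornelas2020}, let $P$ be the probability of collecting a photon in the spatial mode $f$, and $\eta$ the probability of a single photon in the desired mode, here $a(t)f$. The fidelity is $\mathcal F=\eta/P$. If $\varrho$ is the normalized state of the collected photon, then $\mathcal F=\ev{\varrho}{a}$, and the Hong-Ou-Mandel visibility obeys
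\begin{equation}
\mathcal V=\Tr\varrho^2\ge\mathcal F^2\ge\eta^2 .
\label{eq:hom}
\end{equation}
The mode $a(t)f$ is the same for all configurations. Equation (\ref{eq:hom}) therefore also holds for photons from independently loaded clouds, with $P$ and $\eta$ replaced by their averages. It remains to bound $\eta$.

\section*{Source efficiency}

Let $\Pi$ project onto the span of the atomic far fields $\Phi_{\bx_j}$, and define
\begin{equation}
\eta_*=\|\Pi f\|^2 .
\label{eq:star}
\end{equation}
The Cauchy-Schwarz inequality gives $uu^\dagger\le\eta_*\Phi^\dagger\Phi$, so the flux into $f$ never exceeds $\eta_*$ times the total flux. Any scheme in which these atoms emit at most one photon on average has $\eta\le P\le\eta_*$, even if it uses the positions and addresses every atom.

Our first result is that the fixed sequence approaches this limit. For every configuration and every vector $v$ with $u^\dagger v=1$,
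\begin{equation}
\sqrt{1-\eta}\le\|\Phi v-f\|+2\sqrt\kappa\,\|v\|+\sqrt2\,e^{-\kappa T/2}+\xi .
\label{eq:main}
\end{equation}
The vector $v$ is used only in the proof, and the experimenter need not know it. In the limit $\kappa\to0$, $\kappa T\to\infty$, $\xi\to0$,
\begin{equation}
P\to\eta_*,\qquad \eta\to\eta_\infty=\left(\frac{2\eta_*}{1+\eta_*}\right)^2 .
\label{eq:limit}
\end{equation}
The collection probability is thus exactly optimal, at any OD and for any shape of the cloud. The single-mode error satisfies
\begin{equation}
1-\eta_\infty=(1-\eta_*)\frac{1+3\eta_*}{(1+\eta_*)^2}\le\frac98(1-\eta_*),
\label{eq:98}
\end{equation}
and the factor multiplying $1-\eta_*$ tends to one as $\eta_*\to1$.

We now let the atoms form a Poisson cloud of density $\rho$ in the ball. The optical depth along a diameter is $\OD=2R\rho\sigma_0$, with $\sigma_0=6\pi/k^2$. We assume $\OD\ge22$ and a dilute gas,
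\begin{equation}
\rho/k^3\le\frac{1}{200\sqrt{\ln\OD}} .
\label{eq:dilute}
\end{equation}
Let $L=11/(\rho\sigma_0)$. The target $f$ may be the single-atom pattern $\Phi_{\mathbf 0}$ multiplied by any combination of spherical harmonics with $l(l+1)\le(kL)^2/4$. This includes the directed beams $\cos^{2l}(\vartheta/2)\,\Phi_{\mathbf 0}$, which approach Gaussian beams of waist $\sqrt l/k$. At the density $4\times10^{11}$~cm$^{-3}$ of Ref.~\cite{ornelas2020}, $kL\approx760$ and Eq.~(\ref{eq:dilute}) holds for any realistic OD.

Our second result is that, under these conditions,
\begin{equation}
\E[1-\eta_\infty]\le\frac98\,\varepsilon,\qquad
\varepsilon=\frac32\left(\frac4{11}\right)^{\lfloor\OD/22\rfloor},
\label{eq:exp}
\end{equation}
where $\E$ is the average over configurations. Moreover, a finite sequence achieves $\E[1-\eta]\le3\varepsilon$ with a number of pulses polynomial in $1/\varepsilon$ and the mean atom number.

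The origin of the exponential is as follows. Divide the ball into a core and concentric shells, each of thickness $L$. A smooth spin wave in the core radiates the target together with speckle, because its atoms are discrete. By Huygens' principle, a source in the first shell can cancel this speckle. The atoms of that shell add speckle of their own, but it is weaker by a factor $4/(\rho\sigma_0L)=4/11$. Each further shell gains the same factor. Writing this spin wave directly would require all the positions, whereas Eq.~(\ref{eq:eff}) finds one at least as good without them.

\section*{Single-mode efficiency, rate and fidelity}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
OD & $5.8/\OD$ \cite{gorshkov2007} & $4/(\OD+4)$ \cite{grankin2018} & This work\\
\hline
88 & 0.066 & 0.043 & $\le0.030$\\
110 & 0.053 & 0.035 & $\le0.011$\\
220 & 0.026 & 0.018 & $\le6.9\times10^{-5}$\\
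440 & 0.013 & 0.0090 & $\le2.8\times10^{-9}$\\
\hline
\end{tabular}
\caption{Emission error of a random cloud with ideal controls. The earlier results count only loss from the spatial mode. The last column is the bound (\ref{eq:exp}), which also counts mismatch of the temporal mode.}
\label{tab:comp}
\end{table}

Table~\ref{tab:comp} compares Eq.~(\ref{eq:exp}) with the earlier results for random ensembles. Our bound lies below both for every $\OD\ge88$. By Eq.~(\ref{eq:hom}), the infidelity and the distinguishability are also exponentially small. For a given configuration, the limiting infidelity is only second order in the loss,
\begin{equation}
1-\mathcal F\to\left(\frac{1-\eta_*}{1+\eta_*}\right)^2 .
\end{equation}

The efficiency is gained at the expense of rate. Our finite sequence uses a linewidth $\kappa\propto\varepsilon$ and many gates per window. If the gates take a finite time, the photon is emitted in slices, which still form a single fixed mode. The Supplement shows that a polynomially large ratio of blockade shift to Rydberg decay rate suffices, but the ratio we can guarantee is far above current values. At the density quoted above, $\OD=220$ also requires $R\approx0.9$~mm, compared with the 60-$\mu$m blockade radius of Ref.~\cite{ornelas2020}. We do not treat atomic motion, recoil, retardation or contaminant Rydberg states. At $\OD\approx13$, Eq.~(\ref{eq:limit}) applies but Eq.~(\ref{eq:exp}) does not, and we claim no numerical gain for that experiment.

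\section*{Conclusion}

We have shown that the $1/\OD$ error of a Rydberg-ensemble source is not an unavoidable consequence of unknown atomic positions. With ideal blockade and global controls, a disordered cloud emits exactly one photon into a prescribed mode with an error exponentially small in OD. For each configuration, the collection probability approaches the best value allowed with full knowledge of the atoms.

The mechanism needs only the cancellation of the exchange interaction. It would be useful to know how much of the gain survives when only the long-range part of $J$ is cancelled, since that would need far fewer wave vectors.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection{Detailed pulse sequence}

We absorb the phase of the $r$--$e$ laser in $\ket{r_j}$, so that the transfer maps $\ket{r_j}$ to $\ket{e_j}$, and use the same symbol $p_j$ for the amplitude in either level. Before each block of gates the inverse transfer empties $\ket{e}$.

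A gradient pulse multiplies $\ket{r_j}$ by a phase linear in $\bx_j$. A $g$--$r$ pulse between opposite gradient pulses therefore acts in the blockaded space as
\begin{equation}
U_{\bq}(\alpha)=\exp\left[\alpha\dyad{\bq}{G}-\alpha^*\dyad{G}{\bq}\right],
\end{equation}
where $\alpha$ is set by the area and phase of the pulse. This is a rotation about an equatorial axis of the two-level system $\{\ket{G},\ket{\bq}/\sqrt N\}$, and it leaves all orthogonal states unchanged. A $\pi/2$ pulse, a pulse in quadrature and the inverse $\pi/2$ pulse give any rotation about the polar axis. This is the first gate of Eq.~(\ref{eq:gates}). The $g$--$s$ $\pi$ pulse $U_s$ maps $\ket{G}\to\ket{s}$ and $\ket{s}\to-\ket{G}$, and is blocked when $\ket{r}$ is occupied. The second gate is $U_sU_{\bq}(\alpha)U_s^\dagger$.

With $x=|\bx|$ and $\lambda=|\bd\cdot\bx|^2/x^2$, the exchange interaction is
\begin{equation}
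J(\bx)=-\frac34\left[(1-\lambda)\frac{\cos x}{x}-(1-3\lambda)\left(\frac{\sin x}{x^2}+\frac{\cos x}{x^3}\right)\right].
\end{equation}
Fix a smooth function $\Theta$ that vanishes on $[0,2/3]$ and equals one on $[1,\infty)$, and set
\begin{equation}
\tilde J(\bx)=J(\bx)\,\Theta(x/d)\,[1-\Theta(x/3R)],\qquad \tilde u(\bx)=u(\bx)\,[1-\Theta(x/3R)].
\end{equation}
Then $\tilde J(\bx_i-\bx_j)=J_{ij}$, including $i=j$, and $\tilde u(\bx_j)=u(\bx_j)$. Both functions are supported in a cube of side $6R$. Their Fourier coefficients $J_{\bq}$ and $u_{\bq}$, with $\bq\in(\pi/3R)\mathbb Z^3$, give Eq.~(\ref{eq:fourier}). The $J_{\bq}$ are real because $\tilde J$ is real and even, and $\sum_{\bq}J_{\bq}=\tilde J(0)=0$.

All partial derivatives of $u$ are bounded by one, and those of $\tilde J$ up to fourth order by $Cd^{-7}$. Here and below $C$ denotes an absolute constant. Hence $|J_{\bq}|+|u_{\bq}|\le Cd^{-7}(1+q^2)^{-2}$, and for $q_{\max}\ge1$
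\begin{equation}
\Lambda\equiv N\Big[1+\sum_{\bq}(|J_{\bq}|+|u_{\bq}|)\Big]\le\frac{CNR^3}{d^{7}},\qquad
\zeta\equiv\sum_{|\bq|>q_{\max}}(|J_{\bq}|+|u_{\bq}|)\le\frac{CR^3}{d^{7}q_{\max}} .
\label{eq:Lam}
\end{equation}
The whole sequence contains $n_p\le C(Rq_{\max})^3\,T/\tau$ pulses.

One block of gates multiplies $\ket{G}$ by a phase. We remove it as a global phase, and call the resulting operator on $\psi=(c,p)$ $W$. Define
\begin{equation}
K=iJ+\tfrac{\sqrt\kappa}{2}\left(\dyad{u}{s}-\dyad{s}{u}\right),\qquad M=\tfrac12\Phi^\dagger\Phi+iJ,
\end{equation}
where $\Phi$ and $J$ act only on $p$. The operator $K$ is anti-Hermitian, and $\|K\|$, $\|M\|$ and $\|\Phi\|$ are all at most $\Lambda$.

For anti-Hermitian $A_i$, the first-order product formula has the error $\|\prod_ie^{A_i}-e^{\sum_iA_i}\|\le\frac12\sum_{i<j}\|[A_i,A_j]\|\le\frac12(\sum_i\|A_i\|)^2$ \cite{childs2021}. The omitted Fourier components change the generator by at most $N\zeta$. Because $\sum_{\bq}J_{\bq}=0$, the removed phase is at most $\tau N\zeta$. Therefore
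\begin{equation}
\|W-e^{\tau K}\|\le\tfrac12\tau^2\Lambda^2+2\tau N\zeta .
\label{eq:trot}
\end{equation}

\subsection{Emission into the target mode}

\subsubsection{An energy estimate}

The joint state of atoms and light at time $T$ consists of a vector $\psi(T)$ and an emitted field $b(t)$ on $[0,T]$. Its squared norm is $\|\psi(T)\|^2+\int_0^T\|b\|^2dt$, and all distances below refer to this norm.

Suppose that $\phi$ obeys
\begin{equation}
\dot\phi=(K-M)\phi-\Phi^\dagger\beta(t)+\sigma(t)
\end{equation}
and has jumps $j_n$ at discrete times. Then
\begin{equation}
\left[\|\phi(T)\|^2+\int_0^T\|\Phi\phi+\beta\|^2dt\right]^{1/2}
\le\|\phi(0)\|+\left[\int_0^T\|\beta\|^2dt\right]^{1/2}+\int_0^T\|\sigma\|\,dt+\sum_n\|j_n\| .
\label{eq:energy}
\end{equation}
To see this, note that $K-M$ is an anti-Hermitian operator minus $\frac12\Phi^\dagger\Phi$. For $\sigma=0$ and between jumps,
\begin{equation}
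\frac{d}{dt}\|\phi\|^2+\|\Phi\phi+\beta\|^2=\|\beta\|^2 .
\end{equation}
The response to $\beta$ alone thus has the norm of $\beta$. With $\beta=0$, a vector added to $\phi$ at any time produces a response with the norm of that vector. Equation (\ref{eq:energy}) follows by superposition and the triangle inequality.

\subsubsection{Error of the stroboscopic sequence}

The true state obeys $\dot\psi=-M\psi$ in each window $t_n\le t<t_n+\tau$, and is multiplied by $W$ at its end. Let $\psi_c$ solve $\dot\psi_c=(K-M)\psi_c$, which is Eq.~(\ref{eq:eff}). Both start from $(1,0)$.

Set $\tilde\psi(t)=e^{(t-t_n)K}\psi(t)$. Within a window, $\dot{\tilde\psi}=(K-M)\tilde\psi+\sigma$ with
\begin{equation}
\sigma=\left[M-e^{(t-t_n)K}Me^{-(t-t_n)K}\right]\tilde\psi,\qquad\|\sigma\|\le2\tau\Lambda^2 .
\end{equation}
Each of the $T/\tau$ jumps of $\tilde\psi$ is bounded by Eq.~(\ref{eq:trot}). After the last block $\tilde\psi=\psi$, and at all times $\|\Phi\psi-\Phi\tilde\psi\|\le\tau\Lambda^2$. Applying Eq.~(\ref{eq:energy}) to $\tilde\psi-\psi_c$ with $\beta=0$ and $T\ge1$, we find that the true joint state is within
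\begin{equation}
\xi=T\left(4\tau\Lambda^2+2N\zeta\right)
\label{eq:xi}
\end{equation}
of the one generated by Eq.~(\ref{eq:eff}).

\subsubsection{Finite linewidth}

Let $u^\dagger v=1$ and $\Delta=\Phi v-f$. The trial function $\psi_v=(e^{-\kappa t/2},\,a(t)v)$ satisfies the first of Eqs.~(\ref{eq:eff}) exactly, and substitution in the second gives
\begin{equation}
\dot\psi_v=(K-M)\psi_v+\tfrac12a\,\Phi^\dagger\Delta+(0,\dot a v).
\end{equation}
We apply Eq.~(\ref{eq:energy}) to $\phi=\psi_c-\psi_v$, with $\beta=a\Delta/2$, $\sigma=-(0,\dot av)$ and $\|\phi(0)\|=\sqrt\kappa\|v\|$. Its right-hand side is at most $\frac12\|\Delta\|+[2\sqrt\kappa-a(T)]\|v\|$. We also have
\begin{equation}
\Phi\psi_c-af=(\Phi\phi+\beta)+\tfrac12a\Delta,\qquad
\psi_c(T)-(e^{-\kappa T/2},0)=\phi(T)+(0,a(T)v).
\end{equation}
The joint state generated by Eq.~(\ref{eq:eff}) is therefore within $\|\Delta\|+2\sqrt\kappa\|v\|$ of the state with atomic part $e^{-\kappa T/2}\ket{s}$ and field $a(t)f$ on $[0,T]$. That state is at distance $\sqrt2e^{-\kappa T/2}$ from the complete target photon.

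Two unit vectors at distance $\delta$ have a squared overlap of at least $1-\delta^2$. Adding the distance $\xi$ proves Eq.~(\ref{eq:main}).

\subsubsection{Limiting efficiency}

If $\eta_*=0$, Eq.~(\ref{eq:limit}) is trivial. Otherwise choose $v_*$ with $\Phi v_*=\Pi f$, so that $u^\dagger v_*=\eta_*$ and $\Phi^\dagger(\Phi v_*-f)=0$. Use the trial function $(c_*,\sqrt\kappa\,c_*v_*)$, where $c_*=e^{-\kappa\eta_*t/2}$. It satisfies Eq.~(\ref{eq:eff}) except for the term $\sqrt\kappa\,\dot c_*v_*$. By Eq.~(\ref{eq:energy}) with $\beta=0$, the true emitted field is within $2\sqrt\kappa\|v_*\|+\xi$ of $\sqrt\kappa\,c_*\Pi f$. In the stated limit this distance vanishes, and
\begin{equation}
P\to\eta_*^2\int_0^\infty\kappa c_*^2\,dt=\eta_*,\qquad
\sqrt\eta\to\eta_*\int_0^\infty\sqrt\kappa\,c_*a\,dt=\frac{2\eta_*}{1+\eta_*}.
\end{equation}
This is Eq.~(\ref{eq:limit}). The function $(1+3\eta_*)/(1+\eta_*)^2$ has its maximum $9/8$ at $\eta_*=1/3$, which gives Eq.~(\ref{eq:98}).

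\subsection{Random cloud}

In our units $L=11/(6\pi\rho)$ and $R/L=\OD/22$. Equation (\ref{eq:dilute}) and $\OD\ge22$ imply
\begin{equation}
L\ge116\sqrt{\ln\OD}\ge200 .
\label{eq:Lbig}
\end{equation}
Let $m=\lfloor\OD/22\rfloor$, and let $A_i$ be the region $(i-1)L\le x<iL$, for $i=1,\dots,m$.

\subsubsection{Source in the core}

We first find a function $w_1$ on $A_1$ with
\begin{equation}
\int w_1(\bx)\Phi_{\bx}\,d^3x=f,\qquad\int|w_1|^2d^3x\le\frac1{\pi L}.
\label{eq:core}
\end{equation}
Write $f=\Phi_{\mathbf0}\sum y_{l\nu}Y_{l\nu}$. A circular dipole has $|\Phi_{\mathbf0}(\bn)|^2\ge3/16\pi$, so $\sum|y_{l\nu}|^2\le16\pi/3$. Take
\begin{equation}
w_1(\bx)=\sum_{l,\nu}\frac{i^ly_{l\nu}}{4\pi I_l}\,j_l(x)Y_{l\nu}(\bx/x),\qquad I_l=\int_0^Lx^2j_l(x)^2dx .
\end{equation}
The expansion of a plane wave in spherical waves gives the first part of Eq.~(\ref{eq:core}). Since $\int|w_1|^2=\sum|y_{l\nu}|^2/(16\pi^2I_l)$, the second part follows once we show $I_l\ge L/3$.

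The function $S=xj_l(x)$ obeys $S''+QS=0$, with $Q=1-l(l+1)/x^2$. Setting $Z=S'^2+QS^2$, we have $(xZ-SS')'=2S^2$, and so $2I_l=(xZ-SS')|_{x=L}$. For $x\ge L$, our condition on $l$ gives $Q\ge3/4$. There $(Z/Q)'=-Q'S'^2/Q^2\le0$, and $Z/Q\to1$ at infinity. Hence $Z(L)\ge3/4$. Finally $|SS'|\le Z/(2\sqrt Q)\le Z$, so $I_l\ge\frac38(L-1)\ge L/3$.

\subsubsection{Source in a shell}

Let $1\le i<m$, $R_1=iL$, $R_2=R_1+L$ and $|\bx_0|<R_1$. We construct a function $H_i(\bx_0,\cdot)$ on $A_{i+1}$ with
\begin{equation}
\Phi_{\bx_0}=\int H_i(\bx_0,\bx)\Phi_{\bx}\,d^3x,\qquad\int|H_i(\bx_0,\bx)|^2d^3x\le\frac{2}{3\pi L}.
\label{eq:shell}
\end{equation}
Put $y=(x-R_1)/L$. Let $\chi=1-3y^2+2y^3$ in the shell, with $\chi=1$ inside it and $\chi=0$ outside. With $z=|\bx-\bx_0|$, the function $\mathcal G=\cos z/(4\pi z)$ obeys $(\nabla^2+1)\mathcal G=-\delta(\bx-\bx_0)$. For any solution $F$ of the Helmholtz equation,
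\begin{equation}
-F(\bx_0)=\int\mathcal G\,(\nabla^2+1)(\chi F)=\int\mathcal G\,(2\nabla\chi\cdot\nabla F+F\nabla^2\chi)=-\int F\,(2\nabla\chi\cdot\nabla\mathcal G+\mathcal G\nabla^2\chi).
\end{equation}
There are no boundary terms because $\chi$ is continuously differentiable. Taking $F=e^{-i\bn\cdot\bx}$ proves the first part of Eq.~(\ref{eq:shell}), with $H_i=H_a+H_b$ and
\begin{equation}
H_a=-\frac{\sin z}{2\pi z}\,\partial_z\chi,\qquad
H_b=\frac{\cos z}{4\pi z}\left(\nabla^2\chi-\frac2z\,\partial_z\chi\right).
\end{equation}
Here $\partial_z$ is the derivative along a ray from $\bx_0$.

Each ray crosses the shell once. Along it $\partial_z\chi=\mu\chi'$, where $\chi'=-6y(1-y)/L$ and $\mu=dx/dz\in(0,1]$ is nondecreasing. Therefore
\begin{equation}
\int(\partial_z\chi)^2dz=\int\mu\chi'^2dx\le\frac6{5L}.
\end{equation}
The function $(\partial_z\chi)^2$ vanishes at both ends of the crossing, and its total variation is at most $3\max\chi'^2=27/(4L^2)$. Writing $\sin^2z=(1-\cos2z)/2$ and integrating the cosine by parts gives $\int\sin^2z\,(\partial_z\chi)^2dz\le3/(5L)+27/(16L^2)$. After integration over the directions of the ray,
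\begin{equation}
\int|H_a|^2d^3x\le\frac3{5\pi L}\left(1+\frac{45}{16L}\right).
\label{eq:Ha}
\end{equation}

For $H_b$ we use $\nabla^2\chi=\chi''+2\chi'/x$, together with $x\ge L$ and $z\ge yL$. These give
\begin{equation}
L^2\chi''=12y-6,\qquad-12y(1-y)\le\frac{2L^2\chi'}{x}\le0,\qquad0\le-\frac{2L^2\partial_z\chi}{z}\le12(1-y).
\end{equation}
The sum lies between $12y^2-6$ and $6$, so $|H_b|\le6/(4\pi zL^2)$.

A ray at an angle $\vartheta$ to $\bx_0$ has an impact parameter $h\le R_1\sin\vartheta$. Its length within the shell is
\begin{equation}
\sqrt{R_2^2-h^2}-\sqrt{R_1^2-h^2}\le\frac{R_2^2-R_1^2}{\sqrt{R_2^2-R_1^2+R_1^2\cos^2\vartheta}} .
\end{equation}
Because $2LR_1\le R_2^2-R_1^2\le3LR_1$, the average of this length over directions is at most
\begin{equation}
3L\,\mathrm{arsinh}\sqrt{\frac{R_1}{2L}}\le\frac{3L}{2}\ln\frac{2R_2}{L}\le\frac{3L}2\ln\OD .
\end{equation}
Consequently
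\begin{equation}
\int|H_b|^2d^3x\le\frac{27\ln\OD}{2\pi L^3}=\frac3{5\pi L}\cdot\frac{45\ln\OD}{2L^2}.
\label{eq:Hb}
\end{equation}
By Eqs.~(\ref{eq:Lbig}), (\ref{eq:Ha}) and (\ref{eq:Hb}), the norm of $H_i$ is at most $(1.008+0.041)\sqrt{3/(5\pi L)}$. Since $1.049^2<10/9$, this completes the proof of Eq.~(\ref{eq:shell}).

\subsubsection{Cancellation of the speckle}

We define a vector $v$ one region at a time, starting from $w_1$. Given $w_i$, assign $v_j=w_i(\bx_j)/\rho$ to the atoms in $A_i$. The difference between the continuous and the discrete source is the measure
\begin{equation}
d\nu_i=w_i(\bx)\,d^3x-\sum_{\bx_j\in A_i}v_j\,\delta(\bx-\bx_j)\,d^3x .
\end{equation}
For $i<m$, set $w_{i+1}(\bx)=\int H_i(\bx_0,\bx)\,d\nu_i(\bx_0)$. Atoms outside $A_1,\dots,A_m$ have $v_j=0$. Equation (\ref{eq:shell}) gives $\int\Phi_{\bx}\,d\nu_i=\int w_{i+1}\Phi_{\bx}\,d^3x$. By induction from Eq.~(\ref{eq:core}),
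\begin{equation}
f-\Phi v=\int\Phi_{\bx}\,d\nu_m(\bx).
\end{equation}

The function $w_i$ depends only on atoms in $A_1,\dots,A_{i-1}$, and these are independent of the atoms in $A_i$. Conditionally on the inner atoms, Campbell's formulas for the mean and variance of a Poisson sum \cite{kingman1993} give
\begin{equation}
\E\left\|\int g\,d\nu_i\right\|^2=\frac1\rho\int|w_i(\bx)|^2\|g(\bx)\|^2d^3x
\end{equation}
for any bounded function $g$ with values in a Hilbert space. Define $\varepsilon_i=\rho^{-1}\E\int|w_i|^2$. Equation (\ref{eq:core}) and the choice $g(\bx_0)=H_i(\bx_0,\cdot)$ yield
\begin{equation}
\varepsilon_1\le\frac1{\pi\rho L}=\frac6{11},\qquad
\varepsilon_{i+1}\le\frac{2}{3\pi\rho L}\,\varepsilon_i=\frac4{11}\,\varepsilon_i .
\end{equation}
Choosing instead $g(\bx)=\Phi_{\bx}$, which has unit norm, we obtain
\begin{equation}
\E\|f-\Phi v\|^2=\varepsilon_m\le\frac6{11}\left(\frac4{11}\right)^{m-1}=\varepsilon,\qquad
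\E\|v\|^2=\sum_{i=1}^m\varepsilon_i\le\frac67 .
\label{eq:witness}
\end{equation}
For every configuration $1-\eta_*\le\|f-\Phi v\|^2$. Together with Eq.~(\ref{eq:98}), this proves Eq.~(\ref{eq:exp}). Adding atoms cannot lower $\eta_*$, so Eq.~(\ref{eq:exp}) also holds for a nonuniform Poisson cloud of bounded extent whose density is at least $\rho$ on the ball.

\subsubsection{A finite sequence}

Let $\delta=\|f-\Phi v\|$ for the vector just constructed. If $\delta\le1/\sqrt2$, then $|u^\dagger v|\ge1-\delta$, and $v'=v/(u^\dagger v)$ has $\|v'\|\le3.5\|v\|$. The residual $\|\Phi v'-f\|$ is the tangent of the angle between $f$ and the line through $\Phi v$. The sine of that angle is at most $\delta$, so the residual is at most $\sqrt2\,\delta$. Equation (\ref{eq:main}) gives
\begin{equation}
\sqrt{1-\eta}\le\sqrt2\,\delta+7\sqrt\kappa\,\|v\|+\sqrt2\,e^{-\kappa T/2}+\xi .
\label{eq:fin}
\end{equation}
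For $\delta>1/\sqrt2$ this inequality holds trivially.

The mean atom number is $\bar N=\OD\,R^2/9$. Choose $d^3=\varepsilon/(4\bar N)$. The mean number of pairs closer than $d$ is at most $\frac{2\pi}3\bar N\rho d^3\le\varepsilon/4$. By Markov's inequality, $N>4\bar N/\varepsilon$ also has probability at most $\varepsilon/4$. We count both events as failures.

Now choose $\kappa$, then $T$, and then $\tau$ and $q_{\max}$, so that each of $7\sqrt\kappa$, $\sqrt2e^{-\kappa T/2}$ and $\xi$ is at most $\sqrt\varepsilon/30$ for all $N\le4\bar N/\varepsilon$. Equations (\ref{eq:witness}) and (\ref{eq:fin}) and Minkowski's inequality give
\begin{equation}
\E[1-\eta]\le(\sqrt2+0.1)^2\varepsilon+\varepsilon/2<3\varepsilon .
\end{equation}
By Eqs.~(\ref{eq:Lam}) and (\ref{eq:xi}), the parameters $1/\kappa$, $T$, $1/\tau$ and $q_{\max}$ can be taken polynomial in $\bar N$ and $1/\varepsilon$. The same is then true of $n_p$.

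\subsection{Relaxing the assumptions}

\subsubsection{Unknown atom number}

The value of $N$ enters only through the areas of the $\pi$ and $\pi/2$ pulses. To avoid it, let $\ket{s}$ be the Rydberg state of one auxiliary atom within the blockade volume, so that $U_s$ does not depend on $N$. Replace the first gate of Eq.~(\ref{eq:gates}) by the four pulses $e^Ae^Be^{-A}e^{-B}$, where
\begin{equation}
A=\alpha\left(\dyad{\bq}{G}-\dyad{G}{\bq}\right),\qquad B=\pm i\alpha\left(\dyad{\bq}{G}+\dyad{G}{\bq}\right),\qquad2\alpha^2=\tau|J_{\bq}|,
\end{equation}
and the sign is that of $J_{\bq}$. Then $[A,B]=i\tau J_{\bq}(\dyad{\bq}-N\dyad{G})$. For $\tau\Lambda\le1$, the four pulses differ from the exact gate by at most $C(\tau N|J_{\bq}|)^{3/2}$.

Errors of unitary operators add in the joint space of atoms and light. Equation (\ref{eq:main}) therefore holds with $\xi$ increased by $\xi'=CT\tau^{1/2}\Lambda^{3/2}$. The probability of more than one photon is now at most $\xi'^2$, instead of zero. Only an upper bound on $N$ is needed to choose $\tau$ and $q_{\max}$.

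\subsubsection{Finite blockade and Rydberg decay}

Suppose that the interaction $U$ shifts every state with two or more Rydberg atoms by at least $\mathcal B$ in magnitude, and that the Rydberg levels decay at a rate $\gamma$. We keep the $r$--$e$ and gradient pulses instantaneous, and drive the others with a single-atom Rabi frequency $\Omega\le\mathcal B/N$. For $\tau\Lambda\le1$, each such pulse lasts $t_w\le\pi/(\sqrt N\Omega)$, and its Hamiltonian $V$ has $\|V\|\le N\Omega/2$.

We use a standard strong-coupling estimate \cite{burgarth2022}. Let $\Pi_1$ project onto states with at most one Rydberg atom, and let $\psi(t)$ evolve under $\Pi_1V\Pi_1$. Direct substitution shows that $\psi-U^{-1}(1-\Pi_1)V\psi$ solves the Schr\"odinger equation for $U+V$ up to a term of norm $2\|V\|^2/\mathcal B$. The error of one pulse is thus at most $2\|V\|(1+t_w\|V\|)/\mathcal B\le3N^{3/2}\Omega/\mathcal B$.

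Decay changes the no-jump amplitude by a further $O(\gamma t_w)$, and the branches with jumps cannot contribute negatively to $\eta$. Taking $\Omega=\sqrt{\gamma\mathcal B}/N$ and summing over the pulses, we find that $\eta$ decreases by $O(n_p\sqrt{N\gamma/\mathcal B})$. A ratio $\mathcal B/\gamma$ polynomial in $\bar N$ and $1/\varepsilon$ therefore preserves an error of order $\varepsilon$.

\begin{thebibliography}{99}

\bibitem{lukin2001} M.~D. Lukin \emph{et al.}, ``Dipole blockade and quantum information processing in mesoscopic atomic ensembles,'' Phys. Rev. Lett. \textbf{87}, 037901 (2001).

\bibitem{saffman2002} M.~Saffman and T.~G. Walker, ``Creating single-atom and single-photon sources from entangled atomic ensembles,'' Phys. Rev. A \textbf{66}, 065403 (2002).

\bibitem{dudin2012} Y.~O. Dudin and A.~Kuzmich, ``Strongly interacting Rydberg excitations of a cold atomic gas,'' Science \textbf{336}, 887 (2012).

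\bibitem{ornelas2020} D.~P. Ornelas-Huerta \emph{et al.}, ``On-demand indistinguishable single photons from an efficient and pure source based on a Rydberg ensemble,'' Optica \textbf{7}, 813 (2020); arXiv:2003.02202.

\bibitem{magro2023} V.~Magro, J.~Vaneecloo, S.~Garcia, and A.~Ourjoumtsev, ``Deterministic freely propagating photonic qubits with negative Wigner functions,'' Nature Photon. \textbf{17}, 688 (2023).

\bibitem{aggarwal2026} V.~Aggarwal \emph{et al.}, ``Improving single excitation fidelity in Rydberg superatoms for efficient single photon emission,'' arXiv:2602.18363 (2026).

\bibitem{gorshkov2007} A.~V. Gorshkov, A.~Andr\'e, M.~D. Lukin, and A.~S. S\o rensen, ``Photon storage in $\Lambda$-type optically dense atomic media. II. Free-space model,'' Phys. Rev. A \textbf{76}, 033805 (2007).

\bibitem{grankin2018} A.~Grankin, P.~O. Guimond, D.~V. Vasilyev, B.~Vermersch, and P.~Zoller, ``Free-space photonic quantum link and chiral quantum optics,'' Phys. Rev. A \textbf{98}, 043825 (2018).

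\bibitem{manzoni2018} M.~T. Manzoni \emph{et al.}, ``Optimization of photon storage fidelity in ordered atomic arrays,'' New J. Phys. \textbf{20}, 083048 (2018).

\bibitem{asenjo2017} A.~Asenjo-Garcia, M.~Moreno-Cardoner, A.~Albrecht, H.~J. Kimble, and D.~E. Chang, ``Exponential improvement in photon storage fidelities using subradiance and `selective radiance' in atomic arrays,'' Phys. Rev. X \textbf{7}, 031024 (2017).

\bibitem{zhang2026} Y.-L. Zhang \emph{et al.}, ``Rydberg quantum antennas for chip-interfaced single-photon source array,'' arXiv:2609.20172 (2026).

\bibitem{petrosyan2018} D.~Petrosyan and K.~M\o lmer, ``Deterministic free-space source of single photons using Rydberg atoms,'' Phys. Rev. Lett. \textbf{121}, 123605 (2018).

\bibitem{yang2019} F.~Yang, S.~Yang, and L.~You, ``Quantum transport of Rydberg excitons with synthetic spin-exchange interactions,'' Phys. Rev. Lett. \textbf{123}, 063001 (2019).

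\bibitem{periwal2021} A.~Periwal \emph{et al.}, ``Programmable interactions and emergent geometry in an array of atom clouds,'' Nature \textbf{600}, 630 (2021).

\bibitem{he2020} Y.~He \emph{et al.}, ``Geometric control of collective spontaneous emission,'' Phys. Rev. Lett. \textbf{125}, 213602 (2020).

\bibitem{nelson1992} P.~A. Nelson and S.~J. Elliott, \emph{Active Control of Sound} (Academic Press, 1992).

\bibitem{gross2011} D.~Gross, ``Recovering low-rank matrices from few coefficients in any basis,'' IEEE Trans. Inf. Theory \textbf{57}, 1548 (2011).

\bibitem{lehmberg1970} R.~H. Lehmberg, ``Radiation from an $N$-atom system. I. General formalism,'' Phys. Rev. A \textbf{2}, 883 (1970).

\bibitem{childs2021} A.~M. Childs, Y.~Su, M.~C. Tran, N.~Wiebe, and S.~Zhu, ``Theory of Trotter error with commutator scaling,'' Phys. Rev. X \textbf{11}, 011020 (2021).

\bibitem{kingman1993} J.~F.~C. Kingman, \emph{Poisson Processes} (Oxford University Press, 1993).

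\bibitem{burgarth2022} D.~Burgarth, P.~Facchi, G.~Gramegna, and K.~Yuasa, ``One bound to rule them all: from Adiabatic to Zeno,'' Quantum \textbf{6}, 737 (2022).

\end{thebibliography}
\end{document}
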